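\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Single-point quenching and its profile for a parabolic MEMS equation on symmetric convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The equation $u_t=\Delta u+\lam f(x)(1-u)^{-2}$, with zero initial and boundary data, describes an electrostatically actuated membrane. Let the domain be any centrally symmetric bounded convex domain of $\R^N$, and let $f$ be H\"older continuous, even and quasi-concave. We prove that at every voltage above pull-in the membrane touches down at the center only, and that
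$$1-u(x,T)\sim\Big(\frac{9\lam f(0)}{16}\,\frac{|x|^2}{|\log|x||}\Big)^{1/3}\quad\mbox{as }x\to0,$$
whatever the shape of the domain. No reflection symmetry is required. The main step extends the Friedman--McLeod gradient estimate, with its sharp constant, from balls to these domains, for nonlinearities with nonnegative Taylor coefficients. It also shows that on such domains the extremal solution of $-\Delta w=\lam e^w$ has at most one singular point, which answers a question of Brezis and V\'azquez in this case.
\end{abstract}

\section{Introduction}

The moving part of many Micro-Electromechanical Systems (MEMS) is an elastic membrane, attached along its edge and suspended over a grounded plate. A voltage draws the membrane towards the plate, and past a threshold the two come into contact. If the gap is narrow and damping dominates inertia, the normalized deflection solves (see \cite{GPW})
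$$
u_t-\Delta u=\frac{\lam f(x)}{(1-u)^2}\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,\qquad u(\cdot,0)=0. \eqno{(P)_\lam}
$$
Here $\Omega\subset\R^N$ is bounded, $\lam>0$ measures the voltage, $f\ge0$ is the permittivity profile, and the plate lies at height $u=1$. The equilibria solve
$$
-\Delta w=\frac{\lam f(x)}{(1-w)^2},\quad 0<w<1\ \mbox{ in }\Omega,\qquad w=0\ \mbox{ on }\partial\Omega. \eqno{(S)_\lam}
$$
They exist below a finite pull-in voltage $\lam^*$ and not above it. As $\lam\uparrow\lam^*$, the minimal equilibria $w_\lam$ increase to the extremal solution $w^*$, which may reach the value $1$ when $N\ge8$ \cite{GG1}.

\medskip
\noindent{\bf Definition 1.1.} {\em The solution $u$ quenches at time $T<\infty$ if $\max u(\cdot,t)\to1$ as $t\uparrow T$. A point $a\in\bar\Omega$ is a quenching point if $u(x_j,t_j)\to1$ along some sequence $(x_j,t_j)\to(a,T)$.}

\medskip
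Ghoussoub and Guo determined when quenching takes place.

\medskip
\noindent{\bf Theorem A (\cite{GG2}, and Theorem 2.1 in \cite{GG}).} {\em For $\lam\le\lam^*$ the solution of $(P)_\lam$ is global. For $\lam>\lam^*$ it quenches in finite time.}

\medskip
In \cite{GG} they also estimated $T$ and, for large $\lam$, located the quenching points near the maxima of $f$ in one-dimensional and radial settings. Two basic questions remain. At how many points does the membrane touch the plate, and what is its shape when it does?

Some hypothesis is needed: Esteve and Souplet \cite{ES} found profiles $f$ for which the quenching set is disconnected or contains a sphere. In a ball with radially nonincreasing $f$, the center is the only quenching point \cite{G,ES}. This parallels the single-point blow-up theorems of Weissler \cite{We} and Friedman and McLeod \cite{FM}. The method of \cite{FM} starts from a spatial derivative of $u$ which has a sign in half of the domain, and so it depends on reflection symmetry. It does not locate the quenching point of a generic parallelogram, even for $f\equiv1$. The final profile was obtained for $N=1$ by Filippas and Guo \cite{FG}, and solutions with that profile were constructed from specially prepared data in \cite{MZ,DZ}. For $N\ge2$, the local theory of such singularities \cite{FL,V} allows several anisotropic profiles, and does not say which one a given nonradial solution selects.

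There is a stationary form of the first question. Brezis and V\'azquez \cite[Problem 5]{BV} and Brezis \cite[Open Problem 6.2]{B} asked whether a singular extremal solution of $-\Delta w=\lam g(w)$ on a convex domain is singular at one point only. In the plane, stable solutions on uniformly convex domains have a single critical point \cite{CC}, although their level sets need not be convex \cite{Z}. Wang, Wei, Wu and Yang recently showed that convexity alone does not suffice in higher dimensions.

\medskip
\noindent{\bf Theorem B (Theorems 1.1 and 1.2 in \cite{WWWY}).} {\em Let $k\ge2$.
\begin{enumerate}
\item For $N\ge8$ there are a smooth uniformly convex domain and a quadratic polynomial $g$ with positive coefficients for which $-\Delta w=g(w)$ has a strictly stable Dirichlet solution with $k$ absolute maxima.
\item For $N\ge10$ there are such a domain and a smooth positive increasing convex $g$ for which the extremal solution has exactly $k$ singular points.
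\end{enumerate}}
\noindent The case $g(w)=e^w$ is left open in \cite{WWWY}.

In this paper we show that convexity does suffice once the domain has a center. We assume throughout that
\begin{equation}\label{H1}
\begin{array}{c}
\mbox{$\Omega$ is a bounded convex domain, invariant under a compact}\\
\mbox{group $\mathcal G\subset O(N)$ which fixes no nonzero vector;}
\end{array}
\end{equation}
\begin{equation}\label{H2}
\begin{array}{c}
\mbox{$f\in C^\alpha(\bar\Omega)$ for some $\alpha\in(0,1)$, $f\ge0$, $f\not\equiv0$,}\\
\mbox{and $f$ is $\mathcal G$-invariant and quasi-concave.}
\end{array}
\end{equation}
Quasi-concave means that the sets $\{f>c\}$ are convex. The main example is $\mathcal G=\{\pm I\}$, that is, $\Omega=-\Omega$. In the plane, any nontrivial rotational symmetry will do. The boundary need not be smooth. We also treat general nonlinearities of the form
\begin{equation}\label{H3}
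g(u)=\sum_{n\ge0}a_nu^n\ \mbox{ on }[0,b),\qquad a_n\ge0,\qquad g''\not\equiv0,\qquad g(b^-)=\infty,
\end{equation}
where $0<b\le\infty$. These include $(1-u)^{-p}$ for $p>0$, $e^u$, and $u^p$ or $(1+u)^p$ for integers $p\ge2$. The following results hold in every dimension.

\begin{itemize}
\item For every $\lam>\lam^*$, the origin is the only quenching point of $(P)_\lam$. More generally, solutions of $u_t-\Delta u=\lam f(x)g(u)$ with invariant quasi-concave initial data can quench or blow up in finite time only at the origin. Near the origin they satisfy
\begin{equation}\label{intro:grad}
-x\cdot\nabla u\ge\frac{\mu\,|x|^2g(u)}{A+\log g(u)}
\end{equation}
for any $\mu<\lam f(0)/2$ and a suitable constant $A$ (Theorem \ref{thm:main}).

\item If $g(0)>0$, each minimal solution of $-\Delta w=\lam f(x)g(w)$ with $\lam<\lam^*$ has exactly one critical point, and the extremal solution is regular away from the origin (Theorem \ref{thm:steady}). This covers $(S)_\lam$ and $g(w)=e^w$.

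\item For every $\lam>\lam^*$, the solution of $(P)_\lam$ satisfies
\begin{equation}\label{profile}
\frac{(1-u(x,t))^3}{3\lam f(0)}=T-t+\frac38\cdot\frac{|x|^2-2N(T-t)+o(|x|^2+T-t)}{|\log(|x|^2+T-t)|}
\end{equation}
as $(x,t)\to(0,T)$, with no restriction on the ratio of $|x|^2$ to $T-t$ (Theorem \ref{thm:profile}). The cusp is therefore asymptotically round, however elongated $\Omega$ may be.
\end{itemize}

By Theorem B(1), the uniqueness of the critical point fails in the class (\ref{H3}) if the symmetry in (\ref{H1}) is dropped. By (\ref{profile}), the constant $\lam f(0)/2$ in (\ref{intro:grad}) cannot be increased. We do not know whether $(P)_\lam$ with $f\equiv1$ can have two quenching points on a convex planar domain without symmetry.

Our starting point is that superpositions of even log-concave functions are stable under sums, products and convolutions. This goes back to Anderson \cite{A} and Sherman \cite{Sh}; see \cite{M} for general groups. It yields that $u$ is nonincreasing along rays. To obtain a sharp estimate up to the singular time, we keep track of a Gaussian factor $e^{-k|x|^2/2}$ in each constituent of $u$, and take a Laplace transform in $k$. The new observation is that this transform $U(x,\rho,t)$ solves, up to a term of favorable sign, the closed equation
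$$U_t=\Delta_xU+2\rho\,U_{\rho\rho}+\lam f(x)g(U),$$
while
$$U|_{\rho=0}=u,\qquad -x\cdot\nabla_xU\ge-|x|^2U_\rho .$$
With $\rho=r^2/2$, the operator $2\rho\,\partial_\rho^2$ is the radial Laplacian in dimension zero. It supplies the radial variable that the original problem lacks, and the argument of \cite{FM} can be run in that variable. The logarithmic weight in (\ref{intro:grad}) is the one used for radial solutions by Souplet \cite{So} and by Chabi and Souplet \cite{CS}.

Section 2 carries this out and treats the steady states. Section 3 proves (\ref{profile}).

\section{Quenching set on symmetric convex domains}

In this section we consider
\begin{equation}\label{gen}
u_t-\Delta u=\lam f(x)g(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u_0\in C(\bar\Omega)$ is invariant and quasi-concave, $0\le u_0<b$, and $u_0=0$ on $\partial\Omega$. Convex domains are regular for the Dirichlet problem. Hence (\ref{gen}) has a unique classical solution with values in $[0,b)$, continuous up to the boundary, on a maximal interval $[0,T)$. If $T<\infty$, then $\max u(\cdot,t)\to b$ as $t\uparrow T$.

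\begin{thm}\label{thm:main}
Assume (\ref{H1})--(\ref{H3}), and suppose that $T<\infty$ or $g(0)>0$.
\begin{enumerate}
\item For $0<t<T$ we have $x\cdot\nabla u(x,t)<0$ in $\Omega\setminus\{0\}$, and $D^2u(0,t)<0$.
\item For every $r>0$, $u$ is bounded by a constant smaller than $b$ on $(\bar\Omega\setminus B_r)\times[0,T)$. Thus, if $T<\infty$, the origin is the only quenching or blow-up point.
\item For every $\mu\in(0,\lam f(0)/2)$ and $t_1\in(0,T)$ there are $A,r>0$ such that $A+\log g(u)\ge2$ and (\ref{intro:grad}) holds in $B_r\times[t_1,T)$.
\end{enumerate}
\end{thm}

\subsection{Superpositions of log-concave functions}

Let $P_t$ be the Dirichlet heat semigroup of $\Omega$. Let $\cH$ be the set of $\mathcal G$-invariant log-concave functions $h:\R^N\to[0,\infty)$ which vanish outside $\Omega$. For $k,t\ge0$ put
$$k_t=\frac{k}{1+2kt}.$$
We use Pr\'ekopa's theorem \cite{P}: if $H(x,y)$ is log-concave, then so is $\int H(x,y)\,dy$. The next lemma collects essentially known facts; see \cite{BL} for the second and \cite{CF} for the method of the third.

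\begin{lem}\label{lem:lc}
Let $h\in\cH$, $k\ge0$ and $t>0$.
\begin{enumerate}
\item $h(\theta x)\ge h(x)$ for $0\le\theta\le1$.
\item $P_t\big(e^{-k|x|^2/2}h\big)=e^{-k_t|x|^2/2}\,\tilde h$ for some $\tilde h\in\cH$.
\item If $\int h>0$, then $D^2\log P_th<0$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The convex set $\{h\ge h(x)\}$ contains the orbit of $x$, hence also its Haar average. This average is fixed by $\mathcal G$, so it is $0$.

2. The kernel of $P_t$ is $(4\pi t)^{-N/2}e^{-|x-y|^2/4t}\beta_t(x,y)$. Here $\beta_t(x,y)$ is the probability that $(1-\frac st)x+\frac sty+\omega(s)\in\Omega$ for all $s\in[0,t]$, where $\omega$ is a Brownian bridge from $0$ to $0$. This constraint is convex in $(x,y,\omega)$. Applying Pr\'ekopa's theorem at finitely many times and passing to the limit, we see that $\beta_t$ is log-concave in $(x,y)$. Completing the square gives
$$
\tilde h(x)=(4\pi t)^{-N/2}\int\exp\Big(-\frac{1+2kt}{4t}\Big|y-\frac{x}{1+2kt}\Big|^2\Big)\beta_t(x,y)h(y)\,dy.
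$$
This function is invariant, and it is log-concave by Pr\'ekopa's theorem.

3. Let $\varphi=\log P_th$. By part 2, $M=-D^2\varphi\ge0$. For a unit vector $e$, the function $W=e\cdot Me\ge0$ satisfies
$$W_t-\Delta W-2\nabla\varphi\cdot\nabla W=-2|Me|^2\ge-2|M|\,W.$$
If $W$ vanishes at some point at time $t$, the strong maximum principle gives $W(\cdot,t)\equiv0$. Then $\varphi(\cdot,t)$ is affine on chords parallel to $e$. This is impossible, since $\varphi\to-\infty$ at $\partial\Omega$.
\end{proof}

We now add a variable $\rho\ge0$. Let $\cK$ be the class of bounded functions on $\Omega\times[0,\infty)$ of the form
\begin{equation}\label{mix}
V(x,\rho)=\int e^{-k(\omega)(\rho+|x|^2/2)}\,h(x,\omega)\,d\nu(\omega),
\end{equation}
where $\nu$ is a $\sigma$-finite positive measure, $k\ge0$ and $h$ are measurable, and $h(\cdot,\omega)\in\cH$. The class $\cK$ is closed under products. It is also closed under countable sums and under integration of a measurable family of representations (\ref{mix}), provided the result is bounded. All representations below are given by explicit formulas, so they depend measurably on their parameters.

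Since $f=\int_0^\infty1_{\{f>c\}}\,dc$, we have $f\in\cK$ and $f(0)=\max f>0$. Likewise $u_0\in\cK$. Every $V\in\cK$ is nonincreasing in $\rho$, and by Lemma \ref{lem:lc}(1) it is nonincreasing along rays in $x$. More precisely,
\begin{equation}\label{mono}
V\big(\theta x,\ \rho+\tfrac12(1-\theta^2)|x|^2\big)\ge V(x,\rho)\qquad(0\le\theta\le1).
\end{equation}

For a bounded Borel function $\varphi$ on $[0,\infty)$, define
$$Z_t\varphi(\rho)=\mathbb E\,\varphi\big(2t(\xi_1+\dots+\xi_n)\big),$$
where $n$ is Poisson with mean $\rho/2t$, the $\xi_i$ are exponential with mean $1$, and all are independent. This is the semigroup of Feller's branching diffusion \cite{F}. It preserves positivity, and directly from the definition,
$$Z_t\varphi(0)=\varphi(0),\qquad Z_t(e^{-k\rho})=e^{-k_t\rho}.$$
Let $S_t=P_t\otimes Z_t$. Its kernel depends continuously, in total variation, on $(x,\rho,t)\in\Omega\times[0,\infty)\times(0,\infty)$. The same function $k_t$ appears here and in Lemma \ref{lem:lc}(2). Therefore
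\begin{equation}\label{inv}
S_t\,\cK\subset\cK .
\end{equation}
Since $\partial_tk_t=-2k_t^2$, the function $S_tV$ solves $\partial_t(S_tV)=(\Delta_x+2\rho\,\partial_\rho^2)S_tV$ for every $V\in\cK$.

The data $f$ and $u_0$ are represented with $k=0$. The next lemma shows that the heat flow creates a component with $k>0$.

\begin{lem}\label{lem:seed}
Let $h\in C(\bar\Omega)$ be nonnegative, invariant, quasi-concave and not identically zero, and let $t_0>0$. There is a Lipschitz function $\psi\ge0$ with $\psi(0)>0$ such that $P_{t_0}h-\psi\in\cK$, and $e^{-k\rho}\psi\in\cK$ for all small $k>0$.
\end{lem}

\begin{proof}
We have $P_{t_0}h=\int_0^\infty\varphi_c\,dc$, where $\varphi_c=P_{t_0}1_{\{h>c\}}\in\cH$ and $\varphi_c\le1$. As $c\downarrow0$, $\varphi_c$ increases to $\varphi_0$, with convergence in $C^2_{loc}(\Omega)$. By Lemma \ref{lem:lc}, $\nabla\varphi_0(0)=0$ and $D^2\varphi_0(0)<0$. Choose a closed ball $\bar B\subset\Omega$ centered at $0$, and numbers $k_*,\theta>0$, such that
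$$D^2\varphi_0\le-2k_*I\ \mbox{ on }\bar B,\qquad\max_{\partial B}\varphi_0<\theta<\varphi_0(0).$$
For some $\delta>0$ and all $c<\delta$, we then have $D^2\varphi_c\le-k_*I$ on $B$, and $\{\varphi_c>\theta\}$ is a convex subset of $B$ containing $0$. On this set,
$$D^2\log(\varphi_c-\theta)\le\frac{D^2\varphi_c}{\varphi_c-\theta}\le-k_*I.$$
Hence $e^{k|x|^2/2}(\varphi_c-\theta)_+\in\cH$ for $k\le k_*$. Also $\varphi_c-(\varphi_c-\theta)_+=\min(\varphi_c,\theta)\in\cH$. Take $\psi=\int_0^\delta(\varphi_c-\theta)_+\,dc$.
\end{proof}

\subsection{Lifting the solution}

We write $\rho=|\zeta|^2/2$ with $\zeta\in\R^2$, and $X=(x,\zeta)\in\R^{N+2}$. On functions of $(x,\rho)$,
$$\Delta_X=\Delta_x+2\rho\,\partial_\rho^2+2\partial_\rho.$$

\begin{lem}\label{lem:lift}
Under the assumptions of Theorem \ref{thm:main}, let $0<t_0<t_1<T$. There is a continuous function $U$ on $\Omega\times[0,\infty)\times(t_0,T)$, with $0\le U\le u$ and $U|_{\rho=0}=u$, which has the following properties for $\rho>0$.
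\begin{enumerate}
\item $U$ and $Q:=-U_\rho$ are of class $C^{2,1}$, and
\begin{equation}\label{UQ}
U_t-\Delta_XU\le\lam fg(U)+2Q,\qquad Q_t-\Delta_XQ\ge\lam fg'(U)\,Q.
\end{equation}
\item $-x\cdot\nabla_xU\ge|x|^2Q$, and consequently $-X\cdot\nabla_XU\ge|X|^2Q$.
\item There are $R,c_0>0$ such that $\bar B_R\subset\Omega$, $f\ge f(0)/2$ on $B_R$, and
$$U\ge c_0,\quad Q\ge c_0\qquad\mbox{for }|X|\le R,\ t_1\le t<T.$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $h_0=u_0$ and $h_1=\lam a_0f$. Then $u$ solves
\begin{equation}\label{duh}
u(t)=\ell(t)+\lam\int_0^tP_{t-s}\big[f\,(g(u(s))-a_0)\big]ds,\qquad\ell(t)=P_th_0+\int_0^tP_\sigma h_1\,d\sigma.
\end{equation}
Let $\psi_i$ be given by Lemma \ref{lem:seed} for $h_i$, with $\psi_i=0$ if $h_i\equiv0$. Fix a $k>0$ which works for both. Define $\Psi(t)=\ell(t)$ for $t<t_0$, and
$$
\Psi(t)=\ell(t)-S_{t-t_0}\big[(1-e^{-k\rho})\psi_0\big]-\int_0^{t-t_0}S_\sigma\big[(1-e^{-k\rho})\psi_1\big]d\sigma\qquad(t\ge t_0).
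$$
Then $\Psi\le\ell$, with equality at $\rho=0$. For $\sigma\ge t_0$, (\ref{inv}) gives
$$
P_\sigma h_i-S_{\sigma-t_0}\big[(1-e^{-k\rho})\psi_i\big]=S_{\sigma-t_0}\big[(P_{t_0}h_i-\psi_i)+e^{-k\rho}\psi_i\big]\in\cK.
$$
Hence $\Psi(t)\in\cK$ for every $t$.

Set $U^0=0$ and
$$U^{j+1}(t)=\Psi(t)+\lam\int_0^tS_{t-s}\big[f\,(g(U^j(s))-a_0)\big]ds.$$
By induction, $0\le U^j\le U^{j+1}\le u$. Since $a_n\ge0$, the closure properties of $\cK$ and (\ref{inv}) also show that $U^{j+1}(t)-\Psi(t)\in\cK$ for all $t<T$.

The limit $U$ solves the corresponding integral equation. It is continuous for $t>t_0$, by the continuity of the kernel of $S_t$. At $\rho=0$ the integral equation is (\ref{duh}), so $U=u$ there by Gronwall's lemma. For $\rho>0$ and $t>t_0$ we have, in the sense of distributions,
\begin{equation}\label{Ueq}
U_t=\Delta_xU+2\rho\,U_{\rho\rho}+\lam fg(U)-(1-e^{-k\rho})\psi_1.
\end{equation}
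This equation is locally uniformly parabolic. By interior $L^p$ and Schauder estimates, $U$ is a classical solution, and $Q$ is a classical solution of
$$Q_t=\Delta_xQ+2\rho\,Q_{\rho\rho}+2Q_\rho+\lam fg'(U)Q+ke^{-k\rho}\psi_1.$$
This proves (\ref{UQ}).

Inequality (\ref{mono}) passes from $U^j$ to $U$. Differentiating it at $\theta=1$ gives $-x\cdot\nabla_xU\ge|x|^2Q$. Since $-\zeta\cdot\nabla_\zeta U=|\zeta|^2Q$, part 2 follows.

Finally, $U-\Psi$ is nonnegative and nonincreasing in $\rho$. Hence both $Q$ and $kU$ are at least
$$
-\Psi_\rho=k_{t-t_0}e^{-k_{t-t_0}\rho}P_{t-t_0}\psi_0+\int_0^{t-t_0}k_\sigma e^{-k_\sigma\rho}P_\sigma\psi_1\,d\sigma.
$$
If $a_0>0$, the integral is positive and increasing in $t$. If $a_0=0$, then $T<\infty$, so $u_0\not\equiv0$, and the first term is positive and continuous for $t\in[t_1,T]$. In both cases part 3 follows.
\end{proof}

\subsection{The gradient estimate}

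\begin{proof}[Proof of Theorem \ref{thm:main}]
By the construction above, $u-\ell$ is nonincreasing along rays. The function $\ell(t)$ is a superposition of functions $P_\sigma1_C$, with $\sigma\le t$ and $C$ an open invariant convex set. Let $\ell_1$ be the part with $\sigma\ge t/2$. It is nonzero and can be differentiated under the integral sign. By Lemma \ref{lem:lc}, $x\cdot\nabla\ell_1<0$ for $x\ne0$ and $D^2\ell_1(0)<0$. As $u-\ell_1$ is nonincreasing along rays, part 1 follows. We prove parts 2 and 3 in three steps, with $t_0=t_1/2$.

\medskip
{\em Step 1: a differential inequality.} There are $\kappa,c>0$ such that
\begin{equation}\label{gprop}
gg''\ge2\kappa\,g'^2,\qquad g'\ge c\,g^{1/2}\qquad\mbox{on }[c_0,b).
\end{equation}
Indeed, the Cauchy--Schwarz inequality for the power series gives $(g'-a_1)^2\le2gg''$, and $(g'-a_1)/g'$ has a positive lower bound on $[c_0,b)$. For the second inequality, note that $sg'(s)\ge g(s)-a_0\ge c'g(s)$ and $g(s)\ge c's^2$ on this interval, for some $c'>0$.

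Fix $A_0$ with $A_0+\log g(c_0)\ge\max(2,1/\kappa)$. For $A\ge A_0$ put
$$L=A+\log g,\qquad F=F_A=g/L\qquad\mbox{on }[c_0,b).$$
Then $F'=g'(L-1)/L^2$, so that
\begin{equation}\label{F1}
0<F'\le g'/L,\qquad g'F-gF'=Fg'/L.
\end{equation}
Moreover,
\begin{equation}\label{F2}
F''=\frac{L-1}{L^2}\,g''-\frac{L-2}{L^3}\,\frac{g'^2}{g}\ge\kappa\,\frac{L-1}{L^2}\,\frac{g'^2}{g}\ge\kappa\,\frac{F'^2}{F}.
\end{equation}
Let $\eta(X)\ge0$ be smooth, and set $J=Q-\eta F(U)$. (Cut-off versions of the Friedman--McLeod function are also used in \cite{GS}.) Where $\eta>0$, (\ref{F2}) gives
$$\eta F''|\nabla U|^2+2F'\nabla\eta\cdot\nabla U\ge-F\,\frac{|\nabla\eta|^2}{\kappa\eta}.$$
Combining this with (\ref{UQ}) and (\ref{F1}), and substituting $Q=J+\eta F$, we obtain
\begin{equation}\label{Jineq}
J_t-\Delta_XJ\ge(\lam fg'-2\eta F')J+\eta F\Big[(\lam f-2\eta)\frac{g'}{L}-\frac{|\nabla\eta|^2}{\kappa\eta^2}+\frac{\Delta_X\eta}{\eta}\Big].
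\end{equation}

We use (\ref{Jineq}) in the following way. Let $r\le R$. Suppose that $J\ge0$ on the parabolic boundary of $\{|X|<r\}\times(t_1,T)$, off the set $\{\zeta=0\}$. Suppose also that the bracket in (\ref{Jineq}) is nonnegative wherever $J<0$. We claim that $J\ge0$ in the whole cylinder, off $\{\zeta=0\}$.

To see this, fix $T'<T$. For $t\le T'$, $J$ is bounded below, and $\lam fg'(U)<C$ for some constant $C$. For $\delta>0$, the function
$$e^{-Ct}J+\delta\log(r/|\zeta|)$$
tends to $+\infty$ as $\zeta\to0$. If it took a negative value, it would attain a negative minimum off the parabolic boundary. There $J<0$, so $(\partial_t-\Delta_X)(e^{-Ct}J)>0$ by (\ref{Jineq}), while $\log|\zeta|$ is harmonic. This is impossible at a minimum. Letting $\delta\to0$ proves the claim.

\medskip
{\em Step 2: a first estimate.} Take $A=A_0$, $r=R$ and $\eta=\eps\varphi^8$, where $\varphi=1-|X|^2/R^2$. Choose $\eps\le\lam f(0)/8$ so small that $\eps F(\max u(\cdot,t_1))\le c_0$. Then $J\ge0$ on the parabolic boundary.

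Where $J<0$, we have $c_0<\eps\varphi^8g(U)$, that is, $\varphi^{-2}<(\eps g/c_0)^{1/4}$. By (\ref{gprop}), $g'/L\ge c_1g^{1/4}$ on $[c_0,b)$ for some $c_1>0$. Thus the bracket in (\ref{Jineq}) is at least
$$
\frac{\lam f(0)}4\,c_1g^{1/4}-C_1\varphi^{-2}\ge\Big(\frac{\lam f(0)c_1}4-C_1(\eps/c_0)^{1/4}\Big)g^{1/4},
$$
where $C_1=C_1(N,R,\kappa)$. This is nonnegative for small $\eps$. We conclude that $Q\ge2c_2F_{A_0}(U)$ for $|X|\le R/2$, with some $c_2>0$.

Define
\begin{equation}\label{Gamma}
\Gamma(s)=\int_s^b\frac{A_0+\log g(\sigma)}{g(\sigma)}\,d\sigma\qquad(c_0\le s<b).
\end{equation}
The integral converges because $g(\sigma)\ge c'\sigma^2$, and $\Gamma(s)\downarrow0$ as $s\uparrow b$. By Lemma \ref{lem:lift}(2), $X\cdot\nabla_X\Gamma(U)\ge2c_2|X|^2$. Integration along rays gives
\begin{equation}\label{first}
\Gamma(U(X,t))\ge c_2|X|^2\qquad\mbox{for }|X|\le R/2,\ t_1\le t<T.
\end{equation}
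By continuity this also holds at $\zeta=0$, where $U=u$. Together with part 1, it proves part 2.

\medskip
{\em Step 3: the sharp constant.} Choose $r\le R/2$ such that $\lam f\ge2\mu$ on $B_r$, and take $\eta\equiv\mu$. The bracket in (\ref{Jineq}) is then nonnegative. By (\ref{first}), $U$ is bounded by some $b'<b$ on the parabolic boundary of $\{|X|<r\}\times(t_1,T)$. Choose $A\ge A_0$ so large that $\mu F_A(b')\le c_0$. Step 1 gives $Q\ge\mu F_A(U)$, and therefore
$$-x\cdot\nabla_xU\ge\mu|x|^2F_A(U)\qquad\mbox{for }|X|<r,\ \zeta\ne0.$$
Integrating along segments of rays in $x$ and letting $\rho\downarrow0$, we obtain (\ref{intro:grad}).
\end{proof}

\subsection{Steady states}

Let $g(0)>0$, and consider $-\Delta w=\lam f(x)g(w)$ in $\Omega$ with $w=0$ on $\partial\Omega$. As for $(S)_\lam$, there is an extremal parameter $\lam^*\in(0,\infty)$. The minimal classical solutions $w_\lam$, $0<\lam<\lam^*$, increase to the extremal solution $w^*$.

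\begin{thm}\label{thm:steady}
Assume (\ref{H1})--(\ref{H3}) and $g(0)>0$.
\begin{enumerate}
\item For $0<\lam<\lam^*$ we have $x\cdot\nabla w_\lam<0$ in $\Omega\setminus\{0\}$, and $D^2w_\lam(0)<0$.
\item Outside each neighborhood of the origin, $w^*$ is bounded by a constant smaller than $b$. In particular, it is a classical solution in $\Omega\setminus\{0\}$.
\item If $g(w)=e^w$, then $w^*(x)\le2\log\frac1{|x|}+\log\log\frac1{|x|}+C$ near the origin.
\end{enumerate}
\end{thm}

\begin{proof}
For $\lam<\lam^*$ and $u_0=0$, the solution of (\ref{gen}) increases in $t$ and stays below $w_\lam$. Hence it converges to $w_\lam$. For $t\ge1$, the function $u(t)-\ell(1)$ is nonincreasing along rays, and therefore so is $w_\lam-\ell(1)$. Part 1 now follows as in Theorem \ref{thm:main}.

Next let $\lam^*/2\le\lam<\lam^*$. Choose $t_1$ so small that the solution of $y'=\lam^*f(0)g(y)$, $y(0)=0$, stays below $b$ on $[0,t_1]$. Then $u(\cdot,t_1)\le y(t_1)$ for all these $\lam$. Since $u_0=0$, we may take $\psi_1$ and $\Psi$ proportional to $\lam$, with $k$ fixed. Thus $R$ and $c_0$, and with them $A_0$, $\eps$ and $c_2$, can be chosen independently of $\lam$.

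Put $\zeta=0$ in (\ref{first}), let $t\to\infty$, and then let $\lam\uparrow\lam^*$. This gives
$$\Gamma(w^*(x))\ge c_2|x|^2\qquad\mbox{for }0<|x|\le R/2.$$
Part 2 follows from this, from monotonicity along rays, and from elliptic regularity. For $g=e^w$ we have $\Gamma(s)=(A_0+1+s)e^{-s}$, which gives part 3.
\end{proof}

\section{Quenching profile for $\lam>\lam^*$}

We return to $(P)_\lam$, and assume (\ref{H1}), (\ref{H2}) and $T<\infty$. We write
$$v=1-u,\qquad m=\lam f(0),\qquad\tau=T-t,$$
and use the similarity variables
$$y=\frac{x}{\sqrt\tau},\qquad s=-\log\tau,\qquad v(x,t)=(3m\tau)^{1/3}w(y,s).$$
Fix $R$ with $\bar B_{2R}\subset\Omega$. We first determine the quenching rate.

\begin{lem}\label{lem:rate}
On $B_R\times[3T/4,T)$ we have
\begin{equation}\label{holder}
|v(x,t)-v(x',t')|\le C\big(|x-x'|^{2/3}+|t-t'|^{1/3}\big).
\end{equation}
Moreover, $w(\cdot,s)\to1$ locally uniformly as $s\to\infty$.
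\end{lem}

\begin{proof}
For a constant $\theta>0$, the function $J_\theta=u_t-\theta v^{-2}$ of \cite{FM} satisfies
\begin{equation}\label{Jtheta}
\big(\partial_t-\Delta-2\lam fv^{-3}\big)J_\theta=6\theta v^{-4}|\nabla v|^2.
\end{equation}
By comparison, $u(t+h)\ge u(t)$. Hence
$$u(t+h)-u(t)\ge P_tu(h)\ge\lam\int_t^{t+h}P_\sigma f\,d\sigma,$$
and so $u_t\ge\lam P_tf$. By Theorem \ref{thm:main}(2), $v$ has a positive lower bound on the parabolic boundary of $B_{2R}\times(T/2,T)$. Thus $J_\eps\ge0$ there for some $\eps>0$, and by (\ref{Jtheta}) also inside. Integrating $v^2u_t\ge\eps$ in time gives $v^3\ge3\eps\tau$ in this cylinder.

In the cylinder, $u$ is therefore the sum of a bounded caloric function and the heat potential of a source bounded by $C(T-t)^{-2/3}$. The increments of this potential in space and in time are bounded by constant multiples of
$$
\int_0^\infty\sigma^{-2/3}\min\Big(1,\frac{|x-x'|}{\sqrt\sigma}\Big)d\sigma\quad\mbox{and}\quad\int_0^\infty\sigma^{-2/3}\min\Big(1,\frac{|t-t'|}{\sigma}\Big)d\sigma,
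$$
respectively. This proves (\ref{holder}). Since $v(0,t)\to0$, it follows that $v\to0$ as $(x,t)\to(0,T)$.

We next combine rescaling with the strong maximum principle, as White does for mean convex flows \cite{Wh}. Let
$$\theta=\liminf_{(x,t)\to(0,T)}v^2u_t\ge\eps.$$
As $\Delta u(0,t)\le0$, we have $v^2u_t\le m$ at $x=0$, so $\theta\le m$. Choose a sequence $(x_j,t_j)\to(0,T)$ which realizes the lower limit, and put
$$r_j=v(x_j,t_j)^{3/2},\qquad v_j(x,t)=r_j^{-2/3}\,v(x_j+r_jx,\,t_j+r_j^2t).$$
By (\ref{holder}), $\frac12\le v_j\le2$ on $B_\delta\times(-\delta,0]$ for a fixed $\delta>0$. By Schauder estimates, a subsequence converges in $C^{2,1}$ on compact subsets of this cylinder to a solution of $\bar v_t=\Delta\bar v-m\bar v^{-2}$.

The function $-\bar v_t-\theta\bar v^{-2}$ is nonnegative, vanishes at $(0,0)$, and satisfies (\ref{Jtheta}) with $\bar v$ and $m$ in place of $v$ and $\lam f$. It therefore vanishes identically. Then (\ref{Jtheta}) gives $\nabla\bar v\equiv0$, and hence $\theta=m$.

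It follows that $v^2u_t\to m$ at $x=0$, so that $w(0,s)\to1$. It also follows that
$$\Delta v=v^{-2}(\lam f-v^2u_t)\le o(1)\,v^{-2}.$$
Since $w\ge w(0,s)$, this means that $\Delta w\le o(1)$ locally uniformly. By (\ref{holder}), the functions $w(\cdot,s)$ are equicontinuous. Each of their limits as $s\to\infty$ is superharmonic in $\R^N$ and attains its minimum $1$ at the origin. So each limit is identically $1$.
\end{proof}

We now replace $v$ by $1-\chi u$, where $\chi\in C_c^\infty(B_R)$, $0\le\chi\le1$, and $\chi=1$ on $B_{R/2}$. This changes nothing near the origin. The new $v$ is defined on $\R^N\times[3T/4,T)$, satisfies (\ref{holder}), and has its spatial minimum at $0$. By Theorem \ref{thm:main}(2) and interior gradient estimates,
\begin{equation}\label{veq}
v_t-\Delta v=-m\,(1+q)\,v^{-2},\qquad|q(x,t)|\le C\min(1,|x|^\alpha).
\end{equation}
Put
$$z=\frac{v^3}{3m}=\tau w^3,\qquad d=\tau+|x|^2.$$
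The gradient estimate of Section 2 now takes the following form.

\begin{lem}\label{lem:lower}
As $d\to0$,
\begin{equation}\label{lower}
z(x,t)-z(0,t)\ge\Big(\frac38-o(1)\Big)\frac{|x|^2}{|\log d|}.
\end{equation}
\end{lem}

\begin{proof}
For each $\mu\in(0,m/2)$, Theorem \ref{thm:main}(3) gives
\begin{equation}\label{zgrad}
x\cdot\nabla z\ge\frac\mu m\,\frac{|x|^2}{C_\mu+\frac23|\log z|}
\end{equation}
near $(0,T)$. Integrating along rays for one fixed $\mu$, we get $z|\log z|\ge c|x|^2$. Since also $z\ge\tau/2$, we have $z|\log z|\ge cd$. Hence $|\log z|\le(1+o(1))|\log d|$.

As $\mu$ may be arbitrarily close to $m/2$, (\ref{zgrad}) now yields
$$x\cdot\nabla z\ge\Big(\frac34-o(1)\Big)\frac{|x|^2}{|\log d|}.$$
On the segment from $\eps x$ to $x$, the quantity $|\log d|$ changes by at most $2|\log\eps|$. Integrating over this segment, using $z(\eps x,t)\ge z(0,t)$, and then letting $\eps\to0$, we obtain (\ref{lower}).
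\end{proof}

The next lemma follows the center manifold analysis of \cite{FK,FL,V}. What excludes the degenerate alternatives of that analysis is (\ref{lower}), which holds in every direction. Let $\|\cdot\|_p$ be the norm of $L^p(\gamma)$, where $d\gamma=(4\pi)^{-N/2}e^{-|y|^2/4}dy$.

\begin{lem}\label{lem:exp}
As $s\to\infty$, both in $L^2(\gamma)$ and locally uniformly,
\begin{equation}\label{exp}
w^3=1+\frac{3}{8s}\big(|y|^2-2N\big)+o\Big(\frac1s\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\phi=w-1$, and choose $s_0$ so large that $w\ge\frac12$ for $s\ge s_0$. By (\ref{veq}),
\begin{equation}\label{phieq}
\phi_s=\cL\phi+\cN+E,\qquad\cL=\Delta-\tfrac12y\cdot\nabla+1,\qquad\cN=\tfrac13(w-w^{-2})-\phi,
\end{equation}
where
$$|\cN|\le C\min(|\phi|,\phi^2),\qquad|\cN+\phi^2|\le C|\phi|^3,\qquad|E|\le Ce^{-\alpha s/2}|y|^\alpha.$$
By Lemma \ref{lem:rate}, $|\phi|\le C(1+|y|^{2/3})$ and $\|\phi(s)\|_2\to0$. By Lemma \ref{lem:lower},
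\begin{equation}\label{philow}
\phi(e,s)-\phi(0,s)\ge\frac{1-o(1)}{8s}\qquad\mbox{uniformly for }|e|=1.
\end{equation}

{\em Step 1: size of the error terms.} Define
$$n(s)=\sup_{\sigma\ge s_0}e^{-|s-\sigma|/8}\,\|\phi(\sigma)\|_2.$$
Then $n(s)\to0$ and $n(\sigma)\le e^{|s-\sigma|/8}n(s)$. We regard (\ref{phieq}) as a linear equation with a bounded potential and source $E$. By Nelson's hypercontractivity theorem \cite{N}, $e^{\sigma(\cL-1)}$ is a contraction from $L^2(\gamma)$ to $L^p(\gamma)$ when $p-1\le e^\sigma$. Using this with $\sigma=2$, together with interior parabolic estimates, we get for each $K>0$
$$\|\phi(s)\|_6+\|\phi(s)\|_{C^1(B_K)}\le C_K\big(n(s)+e^{-\alpha s/2}\big).$$
Comparison with (\ref{philow}) shows that $n(s)\ge c/s$ for large $s$. Consequently,
\begin{equation}\label{size}
\|\phi\|_6+\|\phi\|_{C^1(B_K)}\le C_Kn,\qquad\|E\|_2=O(n^3),\qquad\|\cN+E\|_2\le Cn^2.
\end{equation}

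{\em Step 2: projections.} The operator $\cL$ is self-adjoint in $L^2(\gamma)$. Its eigenvalues are $1-j/2$ for $j\ge0$, with the Hermite polynomials of degree $j$ as eigenfunctions. Write $\phi=\phi_++\phi_0+\phi_-$ according to the sign of the eigenvalue. Then
$$\phi_0=y\cdot M(s)y-2\,{\rm tr}\,M(s)$$
for a symmetric matrix $M(s)$. We integrate the equation for $\phi_-$ forwards from a large fixed time $s_1$, and the equation for $\phi_+$ backwards from infinity. This gives
\begin{equation}\label{pm}
\|\phi-\phi_0\|_2\le Ce^{-s/2}+C\int_{s_1}^\infty e^{-|s-\sigma|/2}\,n(\sigma)^2\,d\sigma\le Cn(s)^2.
\end{equation}
By (\ref{size}), (\ref{pm}) and H\"older's inequality, $\|\cN+E+\phi_0^2\|_{3/2}\le Cn^3$. The projection onto $\ker\cL$ is bounded on $L^{3/2}(\gamma)$. By Wick's formula, it maps $\phi_0^2$ to $8(y\cdot M^2y-2\,{\rm tr}\,M^2)$. Hence
\begin{equation}\label{ode}
M'=-8M^2+O(n^3).
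\end{equation}
In particular, $|M'|\le Cn^2$, where $|\cdot|$ is the operator norm.

{\em Step 3: the neutral part dominates.} Let the supremum defining $n(s)$ be attained at $\sigma_*$, and put $p=\|\phi(\sigma_*)\|_2\ge n(s)$. Since $n(s)\ge c/s$, we have $|s-\sigma_*|=O(\log s)$. So $\sigma_*\to\infty$ and $p\to0$ as $s\to\infty$. For $\sigma$ between $s$ and $\sigma_*$,
$$n(\sigma)\le e^{|s-\sigma|/8}n(s)=p\,e^{-|\sigma-\sigma_*|/8}.$$
Thus (\ref{ode}) and (\ref{pm}) give, for large $s$,
$$\|\phi_0(s)\|_2\ge\|\phi_0(\sigma_*)\|_2-Cp^2\ge p-C'p^2\ge\tfrac12n(s).$$
So $n$ and $|M|$ are comparable.

{\em Step 4: conclusion.} The function $\phi-\phi_0$ is $O(n^2)$ in $L^2(\gamma)$ and $O(n)$ in $C^1_{loc}$. It is therefore $o(|M|)$ locally uniformly. By (\ref{philow}),
\begin{equation}\label{Mlow}
e\cdot Me\ge\frac{1-o(1)}{8s}-o(|M|)\qquad\mbox{uniformly for }|e|=1.
\end{equation}
Hence, for large $s$, $|M|$ equals the largest eigenvalue $a$ of $M$. The function $a$ is locally Lipschitz, and (\ref{ode}) gives $a'=-8a^2+O(a^3)$ almost everywhere. It follows that $8sa\to1$, and then (\ref{Mlow}) gives $8sM\to I$.

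We have shown that $\phi=(|y|^2-2N)/(8s)+o(1/s)$, both in $L^2(\gamma)$ and locally uniformly. By (\ref{size}), $w^3-1-3\phi=O(s^{-2})$ in both senses. This proves (\ref{exp}).
\end{proof}

We can now describe the solution in a full neighborhood of the singularity.

\begin{thm}\label{thm:profile}
Assume (\ref{H1}) and (\ref{H2}), and let the solution of $(P)_\lam$ quench at the finite time $T$, as it does for $\lam>\lam^*$. Then the origin is the only quenching point, and (\ref{profile}) holds as $(x,t)\to(0,T)$. In particular, the final profile $u(x,T)=\lim_{t\uparrow T}u(x,t)$ satisfies
\begin{equation}\label{final}
1-u(x,T)=(1+o(1))\Big(\frac{9\lam f(0)}{16}\,\frac{|x|^2}{|\log|x||}\Big)^{1/3}\qquad\mbox{as }x\to0.
\end{equation}
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{thm:main}(2). Formula (\ref{profile}) states that
$$z(x,t)=\tau+\frac38\cdot\frac{|x|^2-2N\tau+o(d)}{|\log d|}\qquad\mbox{as }d\to0.$$
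By Lemma \ref{lem:exp} at $y=0$,
$$z(0,t)=\tau-\Big(\frac{3N}4+o(1)\Big)\frac{\tau}{|\log\tau|}.$$
Since $|\log\tau|\ge|\log d|$, adding (\ref{lower}) gives the required lower bound for $z$.

For the upper bound, (\ref{veq}) yields
$$z_t-\Delta z=-(1+q)-\frac{2v}{m}|\nabla v|^2\le-1+C|x|^\alpha.$$
Given $(x,t)$, put $\tau'=2d$, $s'=-\log\tau'$ and $h=\tau'-\tau\in[\tau'/2,\tau']$. Since $z$ is bounded, comparison with the heat equation in $\R^N$ gives
\begin{equation}\label{upper}
z(x,t)\le\big(e^{h\Delta}z(\cdot,T-\tau')\big)(x)-h+Cd^{1+\alpha/2}.
\end{equation}
By Lemma \ref{lem:exp},
$$z(\xi,T-\tau')=\tau'+\frac{3}{8s'}\big(|\xi|^2-2N\tau'\big)+\tau'\,\Theta\big(\xi/\sqrt{\tau'}\big),\qquad\|\Theta\|_2=o(1/s').$$
The operator $e^{h\Delta}$ maps $|\xi|^2-2N\tau'$ to $|x|^2-2N\tau$. In the variable $y=\xi/\sqrt{\tau'}$, its kernel at $x$ has density at most $Ce^{|y|/2}$ with respect to $\gamma$, because $|x|^2\le\tau'$ and $\frac12\le h/\tau'\le1$. This bound lies in $L^2(\gamma)$, so the contribution of $\Theta$ is $o(\tau'/s')$. Therefore (\ref{upper}) becomes
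$$z(x,t)\le\tau+\frac{3}{8s'}\big(|x|^2-2N\tau\big)+o(d/s').$$
As $s'=|\log d|-\log2$, this completes the proof of (\ref{profile}). The error terms are uniform as $\tau\to0$ with $x$ fixed, and (\ref{final}) follows.
\end{proof}

\end{document}
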